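\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}
\usepackage{thmtools,thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\begin{document}

\title{Approximating a monotone function can require\\ a monotone DNF of size $2^{n-\tilde O(\sqrt n)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blais, H{\aa}stad, Servedio and Tan showed that every monotone Boolean function on $n$ variables can be approximated, to any constant error under the uniform distribution, by a monotone DNF of size $2^{n-\Omega(\sqrt n)}$. When errors on both sides are allowed, the best published lower bound is, to our knowledge, the $2^{\Omega(n/\log n)}$ bound of O'Donnell and Wimmer.

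We close this gap for monotone DNFs, up to logarithmic factors in the second-order term of the exponent. For every $\epsilon>0$ there is a monotone function that no monotone DNF of size less than $2^{n-O_\epsilon(\sqrt n\log^5n)}$ computes correctly on a $1/2+\epsilon$ fraction of the inputs. We also show that the worst-case width of a monotone approximator is $n/2\pm\tilde O(\sqrt n)$.

The proof rests on a structural lemma, which says that the errors made by different terms cannot be concentrated on a small set. The lemma tolerates negations. It gives a lower bound of $2^{n-o(n)}$ for DNFs with $o(n)$ negated literals per term.
\end{abstract}

\section{Introduction}

\subsection{Approximating monotone functions by monotone DNFs}

A \textbf{DNF} is an OR of \textbf{terms}, each of which is an AND of literals. Its \textbf{size} is the number of terms, and its \textbf{width} is the largest number of literals in a term. It is \textbf{monotone} if no literal is negated.

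The exact DNF complexity of monotone functions is well understood. The smallest DNF for a monotone function is monotone and has one term for each minimal satisfying input, so the worst-case size is $\binom{n}{\lfloor n/2\rfloor}$. We study how much can be saved by allowing errors.

\begin{definition}
The \textbf{error} of $g$ as an approximator of $f:\{0,1\}^n\to\{0,1\}$ is $\Pr_x[f(x)\ne g(x)]$, where $x$ is uniform in $\{0,1\}^n$.
\end{definition}

The savings can be very large. O'Donnell and Wimmer \cite{OW} showed that majority, which is the hardest monotone function to compute exactly, has approximators of size $2^{O(\sqrt n)}$ for every constant error. In the other direction, they gave a monotone function for which error $0.01$ requires size $2^{\Omega(n/\log n)}$.

Blais, H{\aa}stad, Servedio and Tan \cite{BHST} proved that every monotone $f$ has an approximator $g\le f$ with error at most $\epsilon$ and size $2^{n-\Omega_\epsilon(\sqrt n)}$. Such a $g$ can be taken to be monotone, since deleting negated literals preserves $g\le f$. Among approximators with $g\le f$, majority shows that this size is nearly optimal. For two-sided error, however, majority is easy, and \cite{BHST} left open where the answer lies between $2^{\Omega(n/\log n)}$ and $2^{n-\Omega(\sqrt n)}$. We know of no better published lower bound, even for monotone approximators.

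We settle the question for monotone approximators. The upper bound is essentially tight, even if the approximator only has to do slightly better than a constant function.

\begin{restatable}{theorem}{thmMonotone}\label{thm:monotone}
For every $\epsilon\in(0,1/2)$ and all sufficiently large $n$, there is a monotone function $f$ on $\{0,1\}^n$ with the following property. Every monotone DNF that approximates $f$ with error at most $1/2-\epsilon$ has size at least $2^{n-O_\epsilon(\sqrt n\log^5n)}$ and width at least $n/2-O_\epsilon(\sqrt n\log^4n)$.
\end{restatable}

Thus, for every fixed error in $(0,1/2)$, the worst-case size of a monotone approximator is
\[
2^{\,n-\tilde\Theta(\sqrt n)}.
\]
The width bound is nearly tight too. Discarding the terms of width more than $n/2+O_\epsilon(\sqrt n)$ from a monotone DNF changes it on at most an $\epsilon$ fraction of the inputs.

\subsection{Approximators with negations}

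Negations are useless for computing a monotone function exactly by a DNF, but they can help in approximating it \cite{BHST,Hir}. It is therefore natural to ask how many negations are needed to escape Theorem~\ref{thm:monotone}.

\subsubsection{Few negations per term}

To save a constant factor in the exponent, a DNF must have terms with linearly many negated literals.

\begin{restatable}{theorem}{thmNegations}\label{thm:negations}
For every $\epsilon\in(0,1/2)$, all sufficiently large $n$ and every integer $0\le q\le n$, there is a monotone function $f$ on $\{0,1\}^n$ with the following property. Every DNF that has at most $q$ negated literals per term and approximates $f$ with error at most $1/2-\epsilon$ has size at least $2^{n-O_\epsilon((q+\sqrt n)\log^5n)}$. If $q\ge n^{2/3}$, its size is at least $2^{n-O_\epsilon(q\log(2n/q))}$.
\end{restatable}

In particular, the size is $2^{n-o(n)}$ whenever $q=o(n)$.

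\subsubsection{Unrestricted DNFs}

As a by-product, the same tools give strongly exponential lower bounds with no restriction on negations.

\begin{restatable}{theorem}{thmGeneral}\label{thm:general}
\leavevmode
\begin{enumerate}
\item For every $\epsilon\in(0,1/2)$ and all sufficiently large $n$, some monotone function on $\{0,1\}^n$ requires DNFs of size $2^{\Omega_\epsilon(n)}$ for error at most $1/2-\epsilon$.
\item For every $\delta>0$ there is $\gamma>0$ such that, for all sufficiently large $n$, some monotone function on $\{0,1\}^n$ requires DNFs of size $2^{(1-\delta)n}$ for error at most $\gamma$.
\end{enumerate}
\end{restatable}

\begin{remark}
Our bounds for unrestricted DNFs do not match the upper bound of \cite{BHST}. We do not know whether unrestricted DNFs need size $2^{n-o(n)}$ at some fixed positive error.
\end{remark}

\subsection{Technical overview}

\subsubsection{Structural results}

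We identify a point $x\in\{0,1\}^n$ with the set of its ones. A term is a pair $(P,Q)$, consisting of its positive and its negated variables. The point $x$ satisfies it if $P\subseteq x$ and $Q\cap x=\emptyset$. A monotone clause is a set $c$, and $x$ falsifies it if $c\cap x=\emptyset$.

Our hard function is the dual of Talagrand's random DNF \cite{Tal96}.

\begin{definition}\label{def:cnf}
Given $\epsilon\in(0,1/4]$, put $k=\lfloor\epsilon\sqrt n\rfloor$, $\lambda=\ln2$ and $p=\lambda2^k/\binom nk$. Let $\cC$ contain each $k$-subset of $[n]$ independently with probability $p$. Let $m(x)$ be the number of clauses of $\cC$ falsified by $x$. The \textbf{random CNF} is the function $f$ with $f(x)=1$ if and only if $m(x)=0$.
\end{definition}

We use only one property of a small DNF: most of its satisfying inputs have many ones to spare.

\begin{definition}
A point $x$ is \textbf{$d$-deep} for a DNF $g$ if it satisfies a term $(P,Q)$ of $g$ with $|x\setminus P|\ge d$. It is \textbf{$d$-shallow} if $g(x)=1$ and it is not $d$-deep.
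\end{definition}

Our main lemma says that a DNF with few shallow points accepts nearly as many zeros of $f$ as ones of $f$.

\begin{restatable}[Main Structural Lemma]{lemma}{mainLemma}\label{lem:main}
There is an absolute constant $C_0$ for which the following holds. Fix $\epsilon\in(0,1/4]$. For an integer $q\ge0$, which may depend on $n$, put
\[
q_*=q+\sqrt n,\qquad r=\left\lceil\frac{5\ln n}{\ln(4q_*/\sqrt n)}\right\rceil,\qquad d=\left\lceil\frac{r^4q_*}{\epsilon^3}\right\rceil,
\]
and suppose that $d\le n/3$. With probability $1-o(1)$ over the random CNF $f$, every DNF $g$ with at most $q$ negated literals per term satisfies
\[
\Pr_x[g(x)=1,\,f(x)=0]\;\ge\;\Pr_x[g(x)=1,\,f(x)=1]-\Pr_x[x\text{ is $d$-shallow for }g]-C_0\epsilon .
\]
\end{restatable}

\subsubsection{Proof ideas}

Let $x$ be a deep point, and let $S\subseteq x$ be a set of $d$ ones that its term does not need. Many clauses $c\in\cC$ meet $x$ only inside $S$. Each of them produces an error, since $x\setminus c$ satisfies the term and falsifies $c$.

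The difficulty is that these clauses are a tiny fraction of the clauses that $x$ nearly falsifies, and $S$ is chosen adversarially. The errors produced from different points could therefore all fall in one small set. This does happen for other functions. Blais and Tan \cite{BT} approximate parity with error $\epsilon$ and size about $2^{(1-2\epsilon)n}$, although each of their terms is wrong on half of the points it accepts.

We rule this out by a hybrid argument. It starts from clauses that meet $x$ in $r$ elements of $S$. It ends with clauses that meet a slightly larger point in $t=4r$ \emph{arbitrary} elements. Throughout, deleting the clause from the point usually leaves $g$ satisfied. At the end, the point obtained in this way is a typical zero of $f$.

\paragraph{Passing between $\cC$ and all $k$-sets.}
Each step compares two distributions on all $k$-sets. A transfer lemma shows that two distributions that are close remain close after restriction to $\cC$. This holds provided both are mixtures of simple distributions, each of which is spread over many clauses of $\cC$. The proviso is the reason that the hybrid has two phases.

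\paragraph{Adding arbitrary elements.}
We turn on a coordinate $j$ of the clause, and at the same time a few random coordinates outside the clause. These extra coordinates rarely hit a negated literal. They hide $j$, so that it looks like a random element of the new point. We must add elements one at a time, because fixing many of them at once would leave too few clauses for the transfer lemma.

\paragraph{Removing the elements of $S$.}
After $t$ additions, the arbitrary elements alone supply enough clauses. We may then fix the $r$ elements taken from $S$ and turn them off. Each is drawn from about $d$ candidates. A second-moment bound shows that turning it off, together with a little more noise, is nearly undetectable.

\section{Preliminaries}

Constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ are absolute unless they carry a subscript. Terms $o(1)$ tend to zero as $n\to\infty$ with $\epsilon$ fixed, uniformly in $q$ and $g$. We always assume that $n$ is sufficiently large. Entropies are in nats, $\dtv$ is total variation distance, and $z_+=\max(z,0)$.

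\begin{definition}
\textbf{Level} $\ell$ is the set of points of size $\ell$. We write $\mu_\ell=\binom n\ell/2^n$ for its measure and $\E_\ell$ for the average over it. We call $\ell$ \textbf{central} if $|\ell-n/2|\le\sqrt n/\epsilon$, and \textbf{near-central} if $|\ell-n/2|\le2\sqrt n/\epsilon$.
\end{definition}

By Chebyshev's inequality, the levels that are not central have total measure at most $\epsilon^2/4$. Since $\mu$ is unimodal with maximum $O(1/\sqrt n)$, we also have $\sum_\ell|\mu_\ell-\mu_{\ell+\sigma}|=O(\sigma/\sqrt n)$ for every integer $\sigma\ge0$.

Let $\lambda_\ell=p\binom{n-\ell}{k}$. This is the expectation of $m(x)$ over $\cC$, for $x$ on level $\ell$.

\begin{fact}\label{fact:lambda}
For near-central $\ell$ we have $\lambda_\ell=\Theta(1)$ and $|\lambda_\ell-\lambda|=O(\epsilon|\ell-n/2|/\sqrt n+\epsilon^2)$.
\end{fact}
\begin{proof}
We have $\lambda_\ell/\lambda=\prod_{i=0}^{k-1}\bigl(1+\frac{n-2\ell-i}{n-i}\bigr)$. The logarithm of this product has absolute value $O(\epsilon|\ell-n/2|/\sqrt n+\epsilon^2)$, which is $O(1)$.
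\end{proof}

\begin{fact}\label{fact:balanced}
With probability $1-o(1)$ over $\cC$, we have $\Pr_x[f(x)=1]\ge1/2-o(1)$.
\end{fact}
\begin{proof}
By Chebyshev's inequality, $|\cC|=(1+o(1))\lambda2^k$ with probability $1-o(1)$. Increasing events are nonnegatively correlated \cite{Har}, so $\Pr_x[f(x)=1]\ge(1-2^{-k})^{|\cC|}$.
\end{proof}

\begin{fact}\label{fact:shallow}
For $1\le d\le n$, a DNF of size $L$ has at most $L\,(en/d)^d$ points that are $d$-shallow.
\end{fact}
\begin{proof}
Such a point is obtained from the positive part of some term by adding fewer than $d$ elements.
\end{proof}

\begin{fact}\label{fact:bessel}
Let $A$ be a uniformly random $a$-subset of a set $U$, where $1\le a<|U|$. Let $G\in[0,1]$ be any random variable on the same probability space. Then
\[
\sum_{i\in U}\bigl(\E[G\mid i\in A]-\E[G]\bigr)^2\le\frac{|U|}{4a}.
\]
\end{fact}
\begin{proof}
Put $M=|U|$ and $v_i=\mathrm{Cov}(G,\mathbf 1_{i\in A})$. The covariance matrix of the indicators $\mathbf 1_{i\in A}$ has largest eigenvalue $\frac{a(M-a)}{M(M-1)}\le a/M$. Hence
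\[
\|v\|_2^2=\mathrm{Cov}\Bigl(G,\sum_iv_i\mathbf 1_{i\in A}\Bigr)\le\tfrac12\sqrt{a/M}\,\|v\|_2 ,
\]
so $\|v\|_2^2\le a/(4M)$. Finally, $\E[G\mid i\in A]-\E[G]=v_iM/a$.
\end{proof}

We use the contraction principle in the following form (see \cite[Section 4.2]{LT} or \cite[Lemma 26.9]{SB}).

\begin{fact}\label{fact:contraction}
Let $V\subseteq\mathbb R^N$ be bounded, let $\varphi:\mathbb R\to\mathbb R$ be $1$-Lipschitz, and let $\xi_1,\dots,\xi_N$ be independent uniform signs. Then $\E\sup_{v\in V}\sum_i\xi_i\varphi(v_i)\le\E\sup_{v\in V}\sum_i\xi_iv_i$.
\end{fact}

\section{A lower bound for monotone DNFs}

We first deduce Theorem~\ref{thm:monotone} from Lemma~\ref{lem:main}. The rest of the section proves the lemma.

\thmMonotone*
\begin{proof}
For any $f$ and $g$,
\[
\Pr[f\ne g]=\Pr[f=1]-\Pr[g=1,f=1]+\Pr[g=1,f=0].
\]
Apply Lemma~\ref{lem:main} and Fact~\ref{fact:balanced} with the parameter $\min(1/4,\epsilon/(2C_0))$ in place of $\epsilon$. Whenever $d\le n/3$, we obtain a monotone $f$ such that every DNF $g$ with at most $q$ negated literals per term satisfies
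\begin{equation}\label{eq:error}
\Pr[f\ne g]\ge\frac12-\frac\epsilon2-\Pr_x[x\text{ is $d$-shallow for }g]-o(1).
\end{equation}
Take $q=0$. Then $r=\Theta(\log n)$ and $d=\Theta_\epsilon(\sqrt n\log^4n)$.

If $g$ has size at most $2^n/n^{d+1}$, then by Fact~\ref{fact:shallow} at most a $1/n$ fraction of the points are shallow. If $g$ has width at most $n/2-2d$, then every shallow point has size less than $n/2-d$, and such points have measure $o(1)$. In both cases the error exceeds $1/2-\epsilon$.
\end{proof}

\subsection{Transfer lemma}

For a $k$-set $c$, define its \textbf{weight} to be $\omega(c)=\mathbf 1_{c\in\cC}/p$. Our random sets $c$ will range over all $k$-sets, and the factor $\omega(c)$ will restrict them to $\cC$.

\begin{definition}
Let $X,F,U\subseteq[n]$ be pairwise disjoint, let $S\subseteq X$, and let $\rho,s\ge0$ be integers. The \textbf{block} with these parameters is the distribution of the $k$-set $R\cup K\cup F\cup Z$, where
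\begin{itemize}
\item $R$ is a uniform $\rho$-subset of $S$,
\item $K$ is a uniform $s$-subset of $X\setminus R$, and
\item $Z$ is an independent uniform $(k-\rho-s-|F|)$-subset of $U$,
\end{itemize}
provided that such subsets exist. A block is \textbf{large} if it gives probability at most $p/n^3$ to every $k$-set.
\end{definition}

Let $\cB$ be the set of large blocks, viewed as vectors indexed by $k$-sets. It does not depend on $\cC$, and $|\cB|\le5^n(k+1)^2$. Let $\Psi$ be the convex hull of $\cB\cup(-\cB)$, and put
\[
\Delta=\sup_{\psi\in\Psi}\Bigl|\sum_c(\omega(c)-1)\,\psi(c)_+\Bigr|.
\]
The next lemma plays the role of a dense model theorem for random sets (cf.\ \cite{CG,Nen}). Its proof is the standard symmetrization and contraction argument, as used for sampling in $\ell_1$ in \cite{Tal90}.

\begin{lemma}[Transfer lemma]\label{lem:transfer}
With probability $1-o(1)$ over $\cC$, we have $\Delta\le n^{-1/2}$.
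\end{lemma}
\begin{proof}
By Markov's inequality, it suffices to show that $\E[\Delta]=O(1/n)$. Let $\xi_c$ be independent uniform signs. Symmetrization gives, for either choice of sign,
\[
\E\sup_{\psi\in\Psi}\ \pm\sum_c(\omega(c)-1)\psi(c)_+\le2\,\E\sup_{\psi\in\Psi}\sum_c\xi_c\bigl(\omega(c)\psi(c)\bigr)_+ .
\]
The two suprema on the left are nonnegative because $0\in\Psi$, so $\Delta$ is at most their sum. Apply Fact~\ref{fact:contraction} for fixed $\cC$ to remove the positive part on the right. What remains is linear in $\psi$, and so
\[
\E[\Delta]\le4\,\E\max_{b\in\cB\cup(-\cB)}\sum_c\xi_c\,\omega(c)\,b(c).
\]
For each such $b$ we have $n^2|b(c)|/p\le1$ and $\sum_cb(c)^2\le p/n^3$. Since $\cosh z-1\le z^2$ for $|z|\le1$,
\[
\E\exp\Bigl(n^2\sum_c\xi_c\omega(c)b(c)\Bigr)=\prod_c\Bigl(1+p\bigl(\cosh(n^2b(c)/p)-1\bigr)\Bigr)\le\exp\Bigl(\frac{n^4}{p}\sum_cb(c)^2\Bigr)\le e^n .
\]
By Jensen's inequality, the expected maximum is at most $(\ln(2|\cB|)+n)/n^2=O(1/n)$.
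\end{proof}

\begin{definition}
An \textbf{experiment} is a random triple $\cE=(\beta,X,c)$, where $\beta\in\{0,1\}$, $X\subseteq[n]$ and $c$ is a $k$-set. It is \textbf{regular} if, conditioned on any value of $(\beta,X)$, the distribution of $c$ is a mixture of large blocks. For fixed $\cC$ and $g$, its \textbf{loss} is
\[
\loss(\cE)=\E\bigl[\beta\,\omega(c)\,(1-g(X\setminus c))\bigr].
\]
\end{definition}

The experiments in the following corollary may depend on $\cC$ and $g$ in any way.

\begin{corollary}\label{cor:moves}
Suppose that $\Delta\le1$ and that $g$ has at most $q$ negated literals per term.
\begin{enumerate}
\item If $c$ is drawn from a mixture of large blocks, then $|\E[\omega(c)]-1|\le\Delta$.
\item If $\cE$ and $\cE'$ are regular, then $\loss(\cE')\le\loss(\cE)+\dtv(\cE,\cE')+2\Delta$.
\item Let $(\beta,X,c)$ be regular, with $|X\cup c|\le2n/3$. Suppose that, given this triple, $A$ is a uniform $a'$-subset of $[n]\setminus(X\cup c)$. If $X'\setminus c=(X\setminus c)\cup A$, then $\loss(\beta,X',c)\le\loss(\beta,X,c)+6qa'/n$.
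\end{enumerate}
\end{corollary}
\begin{proof}
For (1), take $\psi$ to be the distribution of $c$.

For (2), let $\pi$ and $\pi'$ be the probability mass functions of the two experiments. Fix a value of $(\beta,X)$, and let $\alpha$ and $\alpha'$ be its probabilities under them. The vector $\pi'(\beta,X,\cdot)-\pi(\beta,X,\cdot)$ lies in $(\alpha+\alpha')\Psi$. Summing over all values of $(\beta,X)$ gives
\[
\loss(\cE')-\loss(\cE)\le\sum_{\beta,X,c}\omega(c)\,(\pi'-\pi)_+\le\sum_{\beta,X,c}(\pi'-\pi)_++2\Delta=\dtv(\cE,\cE')+2\Delta .
\]

For (3), suppose that $X\setminus c$ satisfies a term $(P,Q)$ of $g$. Then so does $X'\setminus c$, unless $A$ meets $Q$. This has conditional probability at most $3qa'/n$, and $\E[\omega(c)]\le2$ by (1).
\end{proof}

\subsection{Main lemma}

\mainLemma*
\begin{proof}
Put $t=4r$ and $a=\lfloor\epsilon n/(2rq_*)\rfloor$. In Appendix~\ref{app:parameters} we check that $a\ge1$, that $10\le r=O(\log n)$, and that
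\begin{equation}\label{eq:parameters}
ra\le\frac{\epsilon\sqrt n}{2},\qquad\frac{raq}{n}\le\frac\epsilon2,\qquad\frac{n}{ad}\le\frac{4\epsilon^2}{r^3},\qquad\Bigl(\frac{dk}{2nr}\Bigr)^r\ge n^5 .
\end{equation}
All blocks in the proof are covered by the following claim, which is proved in Appendix~\ref{app:large}.

\begin{claim}\label{claim:large}
Consider a block for which $|X|$ and $n-|U|$ are near-central. It is large in each of these two cases:
\begin{itemize}
\item[a)] $|S|=d$, $\rho=r$, $s\le t$ and $|F|\le1$;
\item[b)] $\rho=0$, $s=t$ and $|F|\le r$.
\end{itemize}
\end{claim}

We will start from a central level and change at most $ta+r(a+2)\le7ra\le\sqrt n/\epsilon$ coordinates in total. The condition on $|X|$ and $n-|U|$ will therefore always hold, as will the size condition in Corollary~\ref{cor:moves}(3).

\paragraph{The experiments.}
Consider a DNF $g$ with at most $q$ negated literals per term, and a central level $\ell$. Let $X_0$ be uniform on level $\ell$, and let $\beta$ indicate that $X_0$ is $d$-deep for $g$. Fix a $d$-set $S\subseteq X_0$, as a function of $X_0$, as follows. If $\beta=1$, choose it disjoint from the positive part of some term that $X_0$ satisfies. If $\beta=0$, choose it arbitrarily. For $s=1,\dots,t$, obtain $X_s$ from $X_{s-1}$ by adding a uniform $a$-subset of $[n]\setminus X_{s-1}$.

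\begin{itemize}
\item For $0\le s\le t$, let $\cE_s=(\beta,X_s,R\cup K\cup Z)$. Here $R$ is a uniform $r$-subset of $S$, $K$ is a uniform $s$-subset of $X_s\setminus R$, and $Z$ is a uniform $(k-r-s)$-subset of $[n]\setminus X_s$.
\item Let $\cE_{\mathrm{fin}}=(\beta,Y,c)$. Here $Y$ is obtained from $X_t$ by adding a uniform $ra$-subset of $[n]\setminus X_t$, and $c$ is uniform among the $k$-sets with $|c\cap Y|=t$.
\end{itemize}

These experiments are regular by Claim~\ref{claim:large}. In $\cE_0$ we delete only elements of $S$ from $X_0$, so $\loss(\cE_0)=0$. The two phases of the hybrid argument are the following claims. They are proved in Sections~\ref{sec:add} and~\ref{sec:remove}.

\begin{claim}\label{claim:add}
If $\Delta\le n^{-1/2}$, then $\loss(\cE_t)\le\loss(\cE_0)+O(\epsilon)$.
\end{claim}

\begin{claim}\label{claim:remove}
If $\Delta\le n^{-1/2}$, then $\loss(\cE_{\mathrm{fin}})\le\loss(\cE_t)+O(\epsilon)$.
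\end{claim}

\paragraph{Choosing $\cC$.}
In $\cE_{\mathrm{fin}}$, say that a \textbf{collision} occurs if some $c'\in\cC$ other than $c$ satisfies $\emptyset\ne c'\cap Y\subseteq c$. Put $\kappa_\ell=\E[\omega(c)\mathbf 1_{\mathrm{collision}}]$. The distribution of $(Y,c)$ depends on neither $g$ nor $\cC$. For fixed $(Y,c)$ and random $\cC$, the weight $\omega(c)$ has mean $1$ and is independent of the collision event. Hence
\[
\E_\cC[\kappa_\ell]\le\sum_{s=1}^t\binom ts\,p\binom{n-|Y|}{k-s}\le\lambda_{|Y|}\sum_{s=1}^t\binom ts\Bigl(\frac{3k}{n}\Bigr)^s=O\Bigl(\frac{tk}{n}\Bigr)=o(1).
\]
By Markov's inequality and Lemma~\ref{lem:transfer}, with probability $1-o(1)$ we have both
\[
\sum_{\ell\text{ central}}\mu_\ell\kappa_\ell\le\epsilon\qquad\text{and}\qquad\Delta\le n^{-1/2}.
\]
Fix such a $\cC$. Then $\loss(\cE_{\mathrm{fin}})=O(\epsilon)$ for every $g$ as above and every central $\ell$.

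\paragraph{From small loss to many errors.}
We use the solution of the Chen--Stein equation for the Poisson distribution \cite{Chen}. For $j\ge0$ let
\[
h(j)=\sum_{i\ge0}\frac{\lambda^i\,j!}{(j+1+i)!},
\]
and let $h(-1)=0$. On $j\ge0$ the function $h$ is decreasing, and $h(0)=(e^\lambda-1)/\lambda=1/\lambda$. Also $j\,h(j-1)=1+\lambda h(j)$ for $j\ge1$. Therefore the function $\Phi(x)=g(x)\,m(x)\,h(m(x)-1)$ takes values in $[0,2]$, and
\begin{equation}\label{eq:stein}
\E_x[\Phi(x)]-\lambda\,\E_x[g(x)h(m(x))]=\Pr[g=1,f=0]-\Pr[g=1,f=1].
\end{equation}

Run $\cE_{\mathrm{fin}}$ and put $y=Y\setminus c$. Suppose that $c\in\cC$ and that there is no collision. Then $y$ falsifies $c$. Every other clause falsified by $y$ is disjoint from $Y$, and hence from $X_0$. So $1\le m(y)\le m(X_0)+1$. Since $h$ is decreasing, it follows that in every outcome
\[
\omega(c)\,g(y)\,h(m(y)-1)\ \ge\ \omega(c)\,\beta\,h(m(X_0))-\frac{\omega(c)}{\lambda}\Bigl(\beta(1-g(y))+\mathbf 1_{\mathrm{collision}}\Bigr).
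\]

We now take expectations. By symmetry, $y$ is uniform on level $\ell+\sigma$, where $\sigma=(t+r)a-t$ satisfies $0\le\sigma\le3\epsilon\sqrt n$. Given $y$, the set $c$ is uniform among the $k$-sets disjoint from $y$, so
\begin{equation}\label{eq:count}
\E[\omega(c)\mid y]=m(y)/\lambda_{|y|}.
\end{equation}
Given $(X_0,Y)$, the set $c$ is drawn from a large block, so its expected weight is at least $1-\Delta$. Let $g_{\mathrm{deep}}$ be the indicator of the $d$-deep points. Using Fact~\ref{fact:lambda}, we obtain
\begin{align*}
\E_{\ell+\sigma}[\Phi]&\ge\lambda_{\ell+\sigma}\Bigl(\E_\ell[g_{\mathrm{deep}}\,h(m)]-O(\epsilon+\kappa_\ell)\Bigr)\\
&\ge\lambda\,\E_\ell[g_{\mathrm{deep}}\,h(m)]-O\Bigl(\epsilon+\kappa_\ell+\frac{\epsilon|\ell-n/2|}{\sqrt n}\Bigr).
\end{align*}
Multiply by $\mu_\ell$ and sum over the central levels. The error terms sum to $O(\epsilon)$. On the left, replacing $\mu_\ell$ by $\mu_{\ell+\sigma}$ costs $O(\sigma/\sqrt n)=O(\epsilon)$. On the right, including the remaining levels costs $O(\epsilon^2)$. Since $\lambda h\le1$, we conclude that
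\[
\E_x[\Phi(x)]\ge\lambda\,\E_x[g(x)h(m(x))]-\Pr_x[x\text{ is $d$-shallow for }g]-O(\epsilon).
\]
Together with Equation~\eqref{eq:stein}, this proves the lemma.
\end{proof}

\subsection{Proof of Claim \ref{claim:add}}\label{sec:add}

Fix $0\le s<t$. We pass from $\cE_s$ to $\cE_{s+1}$ through an intermediate experiment.

Let $A=X_{s+1}\setminus X_s$. List its elements in a uniformly random order as $J=(j_1,\dots,j_a)$, and put $j=j_1$. Choose a uniform $r$-subset $R$ of $S$, a uniform $s$-subset $K$ of $X_s\setminus R$, and a uniform $(k-r-s-1)$-subset $Z$ of $[n]\setminus X_{s+1}$. Define
\[
c=R\cup K\cup\{j\}\cup Z,\qquad\cE'=(\beta,X_{s+1},c).
\]
Given $(X_0,X_s,X_{s+1},j)$, the set $c$ is drawn from a block with $X=X_s$, $F=\{j\}$ and $U=[n]\setminus X_{s+1}$. So $\cE'$ is regular, by case (a) of Claim~\ref{claim:large}.

\paragraph{From $\cE_s$ to $\cE'$.}
Given $(X_0,X_s,R,K)$, the sets $Z\cup\{j\}$ and $A\setminus\{j\}$ form a uniform pair of disjoint subsets of $[n]\setminus X_s$, of sizes $k-r-s$ and $a-1$. Hence $(\beta,X_s,c)$ is distributed as $\cE_s$. Given this triple, $A\setminus\{j\}$ is a uniform $(a-1)$-subset of $[n]\setminus(X_s\cup c)$. Moreover, $X_{s+1}\setminus c=(X_s\setminus c)\cup(A\setminus\{j\})$. By Corollary~\ref{cor:moves}(3),
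\begin{equation}\label{eq:addnoise}
\loss(\cE')\le\loss(\cE_s)+6qa/n .
\end{equation}

\paragraph{From $\cE'$ to $\cE_{s+1}$.}
Put $M=|X_{s+1}|$ and $W=(\beta,R)$. We show that $j$ is nearly uniform in $X_{s+1}$, even given $W$.

The set $X_s$ is uniform on its level. So, given $X_{s+1}$, the sequence $J$ is a uniform sequence of $a$ distinct elements of $X_{s+1}$, and $H(J\mid X_{s+1})\ge a\ln(M-a)$. The variable $W$ takes at most $2\binom nr$ values. Given $(X_0,X_{s+1},J)$, the set $R$ is uniform among $\binom dr$ sets. Therefore
\begin{align*}
I(J;W\mid X_{s+1})&=H(W\mid X_{s+1})-H(W\mid X_{s+1},J)\\
&\le\ln2+\ln\binom nr-\ln\binom dr\le\ln2+r\ln\frac{en}{d}\le\frac{2rn}{d}.
\end{align*}
Given $(X_{s+1},W)$, the entries of $J$ are identically distributed. By subadditivity of entropy and \eqref{eq:parameters},
\[
\ln M-H(j\mid X_{s+1},W)\le\ln\frac{M}{M-a}+\frac{2rn}{ad}\le O(n^{-1/2})+\frac{8\epsilon^2}{r^2}.
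\]
The left side is the average relative entropy of the conditional distribution of $j$ with respect to the uniform distribution on $X_{s+1}$. By Pinsker's and Jensen's inequalities, the average total variation distance between these distributions is at most $2\epsilon/r+O(n^{-1/4})$.

We now modify $\cE'$ in two steps. First, draw $K$ as a uniform $s$-subset of $X_{s+1}\setminus(R\cup\{j\})$. Conditioned on avoiding $A$, this is the original distribution of $K$. The cost in total variation is therefore $O(sa/n)=O(n^{-1/2})$. After this change, $K$ and $Z$ are generated from $(X_{s+1},W,j)$ alone.

Second, given $(X_{s+1},W)$, draw $j$ uniformly from $X_{s+1}\setminus R$. This costs at most $2\epsilon/r+O(n^{-1/4})+r/M$. Now $K\cup\{j\}$ is a uniform $(s+1)$-subset of $X_{s+1}\setminus R$, so the resulting experiment is $\cE_{s+1}$. Hence
\[
\dtv(\cE',\cE_{s+1})\le2\epsilon/r+O(n^{-1/4}).
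\]

By Corollary~\ref{cor:moves}(2) and Equation~\eqref{eq:addnoise},
\[
\loss(\cE_{s+1})\le\loss(\cE_s)+\frac{6qa}{n}+\frac{2\epsilon}{r}+O(n^{-1/4}).
\]
There are $t=4r=O(\log n)$ values of $s$. By \eqref{eq:parameters}, the total increase is at most $12\epsilon+8\epsilon+o(1)$. \qed

\subsection{Proof of Claim \ref{claim:remove}}\label{sec:remove}

We compare two processes on pairs $(Y,C)$ of disjoint sets. Both start from $(Y_0,C_0)=(X_t,\emptyset)$ and run for $r$ steps. In each step, $(A,D)$ is a uniform pair of disjoint subsets of $[n]\setminus(Y\cup C)$, of the sizes stated below.

\begin{itemize}
\item The \textbf{ideal} process takes $|A|=|D|=a$ and moves to $(Y\cup A,\ C\cup D)$.
\item The \textbf{real} process picks a uniform $i\in S\setminus C$, takes $|A|=a+1$ and $|D|=a-1$, and moves to $\bigl((Y\setminus\{i\})\cup A,\ C\cup D\cup\{i\}\bigr)$.
\end{itemize}

In both processes each step increases $|Y|$ and $|C|$ by $a$. In the real process, $S\setminus C$ is always a subset of $Y$ of size at least $d-r\ge d/2$. Let $\theta_u$ be the total variation distance between the distributions of $(\beta,Y_u,C_u)$ in the two processes. Then $\theta_0=0$.

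\paragraph{The two processes are close.}
We show that for $1\le u\le r$,
\begin{equation}\label{eq:onestep}
\theta_u\le\theta_{u-1}+\sqrt{\frac{8n}{ad}}.
\end{equation}
Fix a test function $T(\beta,Y,C)\in[0,1]$. Consider a value of $\beta$ and disjoint sets $x,C$ with $|x|=|Y_{u-1}|-1$ and $|C|=|C_{u-1}|$. Let $(A,D)$ be a uniform pair of disjoint subsets of $U=[n]\setminus(x\cup C)$, of sizes $a+1$ and $a$. Put $G=T(\beta,x\cup A,C\cup D)$, and for $i\in U$ define
\[
\eta_\beta(x,C,i)=\E[G\mid i\in D]-\E[G\mid i\in A].
\]
Applying Fact~\ref{fact:bessel} to $A$ and to $D$ gives
\begin{equation}\label{eq:eta}
\sum_{i\in U}\eta_\beta(x,C,i)^2\le\frac na .
\end{equation}

Now let $Y=x\cup\{i\}$. Conditioning on $i\in A$ produces exactly an ideal step from $(Y,C)$. Conditioning on $i\in D$ produces exactly a real step from $(Y,C)$ that picks $i$.

Let $\bar T(\beta,Y,C)$ be the expectation of $T$ after an ideal step from $(Y,C)$, and put
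\[
\Gamma(\beta,Y,C)=\Bigl(\frac2d\sum_{i\in Y}\eta_\beta(Y\setminus\{i\},C,i)^2\Bigr)^{1/2}.
\]
Given its entire history, the real process picks $i$ uniformly from at least $d/2$ elements of $Y$. By the Cauchy--Schwarz inequality, the conditional expectation of $T$ after the real step is therefore at most $\min(1,\bar T+\Gamma)$. This is a $[0,1]$-valued function of $(\beta,Y_{u-1},C_{u-1})$. Hence
\[
\E_{\mathrm{real}}[T(\beta,Y_u,C_u)]\le\E_{\mathrm{ideal}}[T(\beta,Y_u,C_u)]+\E_{\mathrm{ideal}}[\Gamma(\beta,Y_{u-1},C_{u-1})]+\theta_{u-1}.
\]

In the ideal process, $(Y,C)=(Y_{u-1},C_{u-1})$ is a uniform pair of disjoint sets of the given sizes. If $i$ is uniform in $Y$, then $(Y\setminus\{i\},C,i)$ is distributed as a uniform pair $(x,C)$ together with a uniform $i\in U$. Bound $\Gamma^2$ by its sum over the two values of $\beta$, and use Equation~\eqref{eq:eta} and $|Y|\le2|U|$. This gives
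\[
\E_{\mathrm{ideal}}[\Gamma^2]\le\sum_{b\in\{0,1\}}\frac2d\cdot\frac{|Y|}{|U|}\cdot\E_{x,C}\Bigl[\sum_{i\in U}\eta_b(x,C,i)^2\Bigr]\le\frac{8n}{ad}.
\]
Since $T$ was arbitrary, Equation~\eqref{eq:onestep} follows. By \eqref{eq:parameters}, we get $\theta_r\le r\sqrt{32\epsilon^2/r^3}=O(\epsilon)$.

\paragraph{From $\cE_t$ to the real process.}
Run the real process. Let $R$ be the set of the $r$ picked elements, which is a uniform $r$-subset of $S$. Let $A^*$ and $D^*$ be the unions of the sets $A$ and $D$ over all steps. Thus $Y_r=(X_t\setminus R)\cup A^*$ and $C_r=R\cup D^*$.

Choose a uniform $t$-subset $K$ of $X_t\setminus R$, and a uniform $(k-t-ra)$-subset $Z$ of $[n]\setminus(Y_r\cup C_r)$. Note that $k-t-ra\ge0$ by \eqref{eq:parameters}. Define
\[
c=C_r\cup K\cup Z,\qquad\cE^*=(\beta,Y_r,c).
\]
Given $(X_0,X_t,R,K)$, the sets $A^*$ and $D^*\cup Z$ form a uniform pair of disjoint subsets of $[n]\setminus X_t$, of sizes $r(a+1)$ and $k-r-t$. So $(\beta,X_t,c)$ is distributed as $\cE_t$, and given this triple, $A^*$ is a uniform $r(a+1)$-subset of $[n]\setminus(X_t\cup c)$. Also $Y_r\setminus c=(X_t\setminus c)\cup A^*$. By Corollary~\ref{cor:moves}(3) and \eqref{eq:parameters},
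\[
\loss(\cE^*)\le\loss(\cE_t)+6qr(a+1)/n\le\loss(\cE_t)+6\epsilon .
\]
Given $(X_0,X_t,R,Y_r)$, the set $c$ is drawn from the block with $\rho=0$, $s=t$, $X=X_t\setminus R$, $F=R$ and $U=[n]\setminus(Y_r\cup R)$. So $\cE^*$ is regular, by case (b) of Claim~\ref{claim:large}.

\paragraph{From the real process to $\cE_{\mathrm{fin}}$.}
Modify $\cE^*$ by drawing $K$ as a uniform $t$-subset of $Y_r$. This costs at most $t|A^*|/|Y_r|=o(1)$ in total variation. Now $c$ is generated from $(Y_r,C_r)$ alone, so replacing the real process by the ideal one costs at most $\theta_r$.

In the ideal process, $Y_r$ is $X_t$ together with a uniform set of $ra$ new elements. Given $(X_0,X_t,Y_r)$, the set $C_r\cup Z$ is a uniform $(k-t)$-subset of $[n]\setminus Y_r$. The resulting experiment is therefore $\cE_{\mathrm{fin}}$, and $\dtv(\cE^*,\cE_{\mathrm{fin}})=O(\epsilon)$. Corollary~\ref{cor:moves}(2) completes the proof. \qed

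\section{A lower bound for DNFs with few negations}

Lemma~\ref{lem:main} already allows negations, so it remains only to count shallow points.

\thmNegations*
\begin{proof}
Use the parameters that led to Equation~\eqref{eq:error}, now with the given $q$. We always have $r=O(\log n)$, so $d=O_\epsilon((q+\sqrt n)\log^4n)$. If $q\ge n^{2/3}$, then $r\le30$, so $q\le d=O_\epsilon(q)$.

If $d>n/3$, then for suitable implied constants the claimed bounds are at most $1$, and any balanced monotone $f$ will do. Otherwise, take $f$ satisfying Equation~\eqref{eq:error}. If $g$ has error at most $1/2-\epsilon$, then at least an $\epsilon/3$ fraction of all points are $d$-shallow. By Fact~\ref{fact:shallow}, the size of $g$ is at least $(\epsilon/3)\,2^n(en/d)^{-d}$. Both bounds follow.
\end{proof}

\section{Lower bounds for unrestricted DNFs}

The first part of Theorem~\ref{thm:general} follows from Theorem~\ref{thm:negations}. The second part needs only the transfer lemma.

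\thmGeneral*
\begin{proof}
For (1), apply Theorem~\ref{thm:negations} with $\epsilon/2$ and $q=\lceil\alpha n\rceil$. Choose $\alpha=\alpha(\epsilon)\in(0,1)$ so small that the size bound exceeds $2^{n/2}$. Suppose that $g$ has size at most $2^{\alpha n/2}$ and error at most $1/2-\epsilon$. Deleting its terms of width more than $q$ changes it on at most a $2^{-\alpha n/2}$ fraction of the points. The remaining DNF contradicts Theorem~\ref{thm:negations}.

For (2), use the random CNF with $\epsilon=1/4$. For $y$ on a near-central level $\ell$, we have $\E_\cC[m(y)^2]\le\lambda_\ell+\lambda_\ell^2=O(1)$. By Markov's inequality, Fact~\ref{fact:balanced} and Lemma~\ref{lem:transfer}, we can fix $\cC$ such that
\[
\Delta\le n^{-1/2},\qquad\Pr[f=1]\ge\tfrac12-o(1),\qquad\E_y\bigl[m(y)^2\,\mathbf 1_{|y|\text{ near-central}}\bigr]=O(1).
\]
Choose $\alpha\in(0,1/3)$ with $(e/\alpha)^\alpha<2^\delta$, and in this proof put $d=\lfloor\alpha n\rfloor$. Let $g$ have size less than $2^{(1-\delta)n}$ and error at most $1/4$. By Fact~\ref{fact:shallow}, the $d$-shallow points have measure $o(1)$. So the $d$-deep points on central levels have measure at least $1/2-1/4-1/64-o(1)\ge1/5$.

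Let $x$ be such a point. Let $S\subseteq x$ be a $d$-set disjoint from the positive part of a term that $x$ satisfies. Draw $c$ uniformly among the $k$-sets with $|c\cap x|=8$. With probability at least $\alpha^8$ we have $c\cap x\subseteq S$, and then $g(x\setminus c)=1$. Conditioned on this event, $c$ is drawn from a block with $\rho=8$, $s=0$ and $F=\emptyset$. This block is large by Equation~\eqref{eq:block} in the appendix, because $(dk/(16n))^8=\Omega_\alpha(n^4)$. By Corollary~\ref{cor:moves}(1),
\[
\E_c[\omega(c)\,g(x\setminus c)]\ge(1-\Delta)\,\alpha^8 .
\]
Averaging over $x$ and arguing as in Equation~\eqref{eq:count}, we get
\[
\sum_{\ell\text{ central}}\mu_\ell\,\frac{\E_{\ell-8}[g\,m]}{\lambda_{\ell-8}}\ge\frac{\alpha^8}{6}.
\]
For central $\ell$ we have $\mu_\ell\le2\mu_{\ell-8}$ and $\lambda_{\ell-8}=\Omega(1)$. Hence $\E_y[g(y)\,m(y)\,\mathbf 1_{|y|\text{ near-central}}]=\Omega(\alpha^8)$. By the Cauchy--Schwarz inequality, $\Pr[g=1,\,m\ge1]=\Omega(\alpha^{16})$. All of these points are errors, so we may take $\gamma$ to be a sufficiently small multiple of $\alpha^{16}$.
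\end{proof}

\appendix
\section{Appendix}

\subsection{Verifying the conditions on the parameters}\label{app:parameters}

Since $\sqrt n\le q_*\le d\le n/3$, we have $4\le4q_*/\sqrt n\le n^{0.55}$. Hence $10\le r=O(\log n)$.

The assumption $d\le n/3$ also gives $\epsilon n/(2rq_*)\ge3r^3/(2\epsilon^2)\ge1$. So $a\ge1$, and
\[
\frac{\epsilon n}{4rq_*}\le a\le\frac{\epsilon n}{2rq_*}.
\]
The upper bound gives the first two inequalities of \eqref{eq:parameters}, because $q_*\ge\sqrt n$ and $q_*\ge q$. The lower bound gives $ad\ge r^3n/(4\epsilon^2)$, which is the third.

Finally, $k\ge\epsilon\sqrt n/2$ and $\epsilon\le1/4$, so
\[
\frac{dk}{2nr}\ge\frac{r^3q_*}{4\epsilon^2\sqrt n}\ge\frac{4q_*}{\sqrt n}.
\]
The fourth inequality now follows from the definition of $r$.

\subsection{Proof of Claim \ref{claim:large}}\label{app:large}

Let $b$ be a block for which $|X|$ and $n-|U|$ are near-central, and suppose that $z=\rho+s+|F|$ is at most $k/2$. A set $c$ determines $Z$ and $R\cup K$, and the latter can be split into $R$ and $K$ in at most $\binom{\rho+s}{s}$ ways. Hence
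\[
\frac{p}{\max_cb(c)}\ge p\binom{|U|}{k-z}\cdot\binom{|S|}{\rho}\cdot\frac{\binom{|X|-\rho}{s}}{\binom{\rho+s}{s}}.
\]
By Fact~\ref{fact:lambda}, the first factor is
\[
\lambda_{n-|U|}\prod_{i=0}^{z-1}\frac{k-i}{|U|-k+i+1}\ge\Omega(1)\cdot\Bigl(\frac{k}{2n}\Bigr)^z .
\]
The second factor is at least $(|S|/\rho)^\rho$. The third is
\[
\prod_{i=0}^{s-1}\frac{|X|-\rho-i}{\rho+s-i}\ge\Bigl(\frac{n}{3(\rho+s)}\Bigr)^s .
\]
Reading a power with exponent zero as $1$, we obtain
\begin{equation}\label{eq:block}
\frac{p}{\max_cb(c)}\ge\Omega(1)\cdot\Bigl(\frac{|S|\,k}{2n\rho}\Bigr)^{\rho}\Bigl(\frac{k}{6(\rho+s)}\Bigr)^{s}\Bigl(\frac{k}{2n}\Bigr)^{|F|}.
\end{equation}

In both cases of the claim, $z=O(\log n)\le k/2$ and $\rho+s\le5r$. So $k/(6(\rho+s))\ge n^{0.4}$, and also $k/(2n)\ge1/n$. In case (a), by \eqref{eq:parameters}, the right side of Equation~\eqref{eq:block} is $\Omega(n^5\cdot n^{-1})$. In case (b), it is $\Omega(n^{0.4t-r})=\Omega(n^{0.6r})=\Omega(n^6)$. Both exceed $n^3$, so the block is large. \qed

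\end{document}
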